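\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Dd}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bs}{\boldsymbol\sigma}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\bf\large Estimating the State of a Shallow Water Model\\
from One Height Gauge: The Minimal Number of Observations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A forecast needs the full state of a model, and only a few state variables are usually measured. Time delays of the measurements can stand in for the missing ones. For the nonlinear shallow water equations on a $16\times16$ grid, An, Rey and Abarbanel found numerically that delays lower the number of observed variables needed from about 524 to 252.

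We prove that one suffices. On every $N\times N$ grid with $N\ge11$, and for every choice of rotation, viscosity, friction and steady forcing, $D=3N^2$ delayed readings of the height in a single cell locally determine almost every state. No smaller number of readings does so. With this one gauge, the time delay scheme at unit gain synchronizes doubly exponentially from a sufficiently close first guess. Three further numbers, measured once, make the state globally unique.

The price is precision. Over a short window, the number of digits lost with $L$ gauges is at least of order $D/L$. We show that for most states it is at most polynomial in $D$, even when $L=1$.
\end{abstract}

\section{Introduction}

Data assimilation estimates the $D$ variables of a model from time series of $L\ll D$ of them. The shallow water equations on a $\beta$ plane, in Sadourny's discretization~\cite{sad}, are a standard test of how small $L$ can be. Ordinary nudging needs about $70\%$ of the variables~\cite{wqa}. An, Rey and Abarbanel~\cite{ara} applied the time delay method of~\cite{rey} with $D=768$. They obtained synchronization from 252 heights and lost it at 248. The journal version~\cite{arya} reports about $33\%$, with a further reduction when drifters are added, and an ensemble form of the method appears in~\cite{pin}. These results are numerical.

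Analytical work has needed many more measurements or a simpler model. Zou, Navon and Le Dimet~\cite{zou} and Auroux and Bonnabel~\cite{ab} observe an entire field. Kevlahan, Khan and Protas~\cite{kkp} point out that~\cite{zou} leaves the smallest number of observed grid points undetermined, and they treat the corresponding question for the linear equations in one dimension.

Do embedding theorems not settle the matter? They show that one scalar is enough after a generic perturbation of the observable or of the dynamics~\cite{aey,tak,syc}. They say nothing about a prescribed gauge in a prescribed model. The distinction matters here. In the nonrotating model linearized about a uniform current, a third of the modes have no height signal at all.

This paper shows that the minimal number is $L=1$, with no perturbation of the model or of the gauge. The result covers the parameter values and all three grids of~\cite{ara}. The mechanism is that modes with no height signal scatter other waves, and the gauge records the scattered waves at new frequencies.

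Section 2 reduces estimation and synchronization to the nonvanishing of one determinant. Section 3 proves that this determinant is nonzero for shallow water flow and bounds the precision required. Section 4 describes the limits of the result.

\section{Information in the Record of One Instrument}

\subsection{Recovering a State from Delayed Measurements}

Let $\dot x=F(x)$, where $F$ is rational and has no poles in an open set $\X\subset\R^D$ defined by linear inequalities. Write $\varphi_t$ for the flow in $\X$. We observe one coordinate $y$ and form the delay vector
\[
S(x)=\bigl(y(x),\,y(\varphi_\tau x),\ldots,y(\varphi_{(D-1)\tau}x)\bigr).
\]
It is analytic on the open set $\X_\tau$ where it is defined. The time derivatives $y^{(k)}=(F\cdot\nabla)^ky$ are rational functions of $x$, and so is
\[
W(x)=\det\bigl[\partial y^{(k)}/\partial x_j\bigr]_{0\le k<D,\ 1\le j\le D}.
\]
The condition $W\ne0$ is a form of the observability rank condition~\cite{hk}. Throughout, ``almost every'' refers to Lebesgue measure. Call $\tau>0$ \emph{admissible} if $\det S'\ne0$ almost everywhere in $\X_\tau$, where $S'$ is the Jacobian matrix.

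\begin{proposition}\label{p:delay}
Suppose $W\not\equiv0$. Then all but countably many $\tau$ are admissible. For admissible $\tau$ and almost every $x\in\X_\tau$, the map $S$ has an analytic local inverse at $x$, and $S^{-1}(S(x))$ is discrete. For almost every $x$, only finitely many states give the same record $y(t)$ on an interval starting at $t=0$.
\end{proposition}

\begin{proof}
Replacing the rows of $S'$ by their successive forward differences gives
\[
\det S'(x)=\tau^{D(D-1)/2}\bigl(W(x)+O(\tau)\bigr).
\]
Take a countable dense set of points with $W\ne0$. At each of them $\det S'$ is a nonzero analytic function of $\tau$, so it has countably many zeros. If $\tau$ avoids all these zeros, $\det S'$ does not vanish identically on any component of $\X_\tau$. Hence $\tau$ is admissible.

The critical values of $S$ form a null set by Sard's theorem. Their preimage is also null, since $S$ is a local diffeomorphism almost everywhere. So for almost every $x$ the whole fiber through $x$ consists of regular points and is discrete. The same argument applies to $(y,\dot y,\ldots,y^{(D-1)})$. The fibers of this map are semialgebraic, and a discrete semialgebraic set is finite.
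\end{proof}

Fewer than $D$ readings cannot do this. An analytic map into a space of lower dimension has locally constant rank less than $D$ near almost every point, so its level sets there contain curves.

\subsection{Synchronizing the Model with the Data}

Let $t_n=nt_1$ be the analysis times, $x_n=\varphi_{t_n}x_0$ the true states, and $Y_n=S(x_n)$ the data. With both coupling matrices equal to the identity, the update of~\cite{ara,rey} is
\begin{equation}\label{scheme}
\hat x_{n+1}=\varphi_{t_1}\Bigl(\hat x_n+S'(\hat x_n)^{-1}\bigl[Y_n-S(\hat x_n)\bigr]\Bigr).
\end{equation}
This is a Newton observer. Such methods are known to converge under a rank condition that is assumed to hold at the true state or uniformly along its orbit~\cite{mg,pjcb}. A uniform condition is not available to us, because an orbit may come arbitrarily close to the set $\det S'=0$. We show that typical orbits approach that set too slowly to matter.

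\begin{proposition}\label{p:sync}
Let $\tau$ be admissible and $t_1>0$. For almost every $x_0$, and every finite window on which its solution and data exist, there is $r>0$ such that $|\hat x_0-x_0|\le r$ implies
\begin{equation}\label{rate}
|\hat x_n-x_n|\le 2^{\,1-2^n}\,|\hat x_0-x_0|
\end{equation}
throughout the window. For almost every $x_0$ whose forward orbit stays in a compact subset of $\X$, one $r$ serves for all $n\ge0$.
\end{proposition}

\begin{proof}
We first find $c>0$ and $B\ge1$ such that the least singular value satisfies
\begin{equation}\label{tempered}
s_{\min}(S'(x_n))\ge cB^{-n}.
\end{equation}
The flow preserves null sets, so for almost every $x_0$ none of the matrices $S'(x_n)$ is singular. This gives \eqref{tempered} on a finite window.

Now fix a compact subset of $\X$, and let $\mathcal K$ be the set of points whose forward orbits stay in it. The set $\mathcal K$ is compact and forward invariant. The analytic function $\det S'$ does not vanish identically near any point. By Weierstrass preparation and compactness, there are $C,\gamma>0$ with
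\[
\operatorname{vol}\{x\in\mathcal K:|\det S'(x)|<s\}\le Cs^\gamma .
\]
The map $\varphi_{t_1}$ is injective, and its Jacobian determinant is at least some $j>0$ on $\mathcal K$. Therefore
\[
\operatorname{vol}\{x_0\in\mathcal K:|\det S'(x_n)|<B^{-n}\}\le C(jB^{\gamma})^{-n}.
\]
For large $B$ this is summable. Since $S'$ is bounded on $\mathcal K$, the Borel--Cantelli lemma gives \eqref{tempered} for almost every $x_0\in\mathcal K$. We apply this to a countable exhaustion of $\X$ by compact sets.

In either case, decrease $c$ so that $S$ and $\varphi_{t_1}$ are defined within distance $c$ of every $x_n$ used, with first and second derivatives bounded there by some $\Lambda\ge1$. Put $e_n=|\hat x_n-x_n|$ and $d_n=\Lambda^2B^{n+1}e_n/c$. If $d_n\le\frac12$, then $s_{\min}(S'(\hat x_n))\ge cB^{-n}/2$. By Taylor's formula the corrected state in \eqref{scheme} is within $\Lambda B^ne_n^2/c\le e_n/2$ of $x_n$. Thus $e_{n+1}\le\Lambda^2B^ne_n^2/c$, that is, $d_{n+1}\le d_n^2$. Taking $r=c/(2\Lambda^2B)$ gives \eqref{rate}.
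\end{proof}

Extra gauges or delays add rows to $S'$ and cannot decrease $s_{\min}$. The same proof then applies with the pseudoinverse in \eqref{scheme}.

\subsection{Adding Information through Nonlinear Interactions}

We need a test for $W\not\equiv0$ that works when the linearization at an equilibrium is unobservable. We linearize about a nearby moving solution instead, in the spirit of Coron's return method~\cite{cor}.

Let $F(x_*)=0$ and $\mathcal L=F'(x_*)$, and allow complex vectors. Let $\E$ and $\Nn$ be the range and kernel of the map that sends $\xi$ to the function $y(e^{t\mathcal L}\xi)$. Define $\Gamma(z,\xi)(t)=y(w(t))$, where
\begin{equation}\label{second}
\dot w=\mathcal Lw+F''(x_*)(e^{t\mathcal L}z,e^{t\mathcal L}\xi),\qquad w(0)=0.
\end{equation}

\begin{lemma}\label{l:probe}
Suppose there is a $z$ for which $\xi\in\Nn$ and $\Gamma(z,\xi)\in\E$ together imply $\xi=0$. Then $W\not\equiv0$.
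\end{lemma}

\begin{proof}
Let $\psi_s[\xi](t)$, $0\le t\le1$, be the derivative of $y(\varphi_tx)$ in the direction $\xi$ at $x=x_*+sz$. Then
\[
\psi_s[\xi]=y(e^{t\mathcal L}\xi)+s\Gamma(z,\xi)+O(s^2).
\]
Take $\xi\in\Nn$ and $\xi_1$ in a fixed complement of $\Nn$. As $s\to0$, the linear map $(\xi_1,\xi)\mapsto\psi_s[\xi_1+\xi/s]$ tends to $y(e^{t\mathcal L}\xi_1)+\Gamma(z,\xi)$. The limit is injective by hypothesis, so $\psi_s$ is injective for small $s\ne0$. The $D$ analytic functions $\partial y(\varphi_tx)/\partial x_j$ of $t$ are then linearly independent, and their Wronskian is not identically zero. That Wronskian equals $W(\varphi_tx)\det\varphi_t'(x)$.
\end{proof}

\section{Shallow Water Equations}

\subsection{The Model and the Result}

Take a periodic $N\times N$ grid of square cells. Choose units in which the cell width, gravity and a reference depth equal one. The height $h$ sits at cell centers, and $\bu=(u,v)$ at the midpoints of the edges normal to each component. For a grid function $\phi$ set
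\[
\delta_j\phi(r)=\phi(r+\tfrac12e_j)-\phi(r-\tfrac12e_j),\qquad
A_j\phi(r)=\tfrac12\bigl[\phi(r+\tfrac12e_j)+\phi(r-\tfrac12e_j)\bigr].
\]
Write $A_{12}=A_1A_2$, and form $\nabla$, $\dv$ and $\nabla^2$ from $\delta_1,\delta_2$. Define
\begin{gather*}
U=(A_1h)u,\qquad V=(A_2h)v,\qquad m=A_{12}h,\qquad \zeta=\delta_1v-\delta_2u,\\
Q=(f+\zeta)/m,\qquad H=h+\tfrac12\bigl(A_1(u^2)+A_2(v^2)\bigr).
\end{gather*}
Sadourny's enstrophy conserving scheme, with dissipation and forcing, is
\begin{equation}\label{swe}
\begin{aligned}
\dot h&=-\delta_1U-\delta_2V+G_h,\\
\dot u&=(A_2Q)(A_{12}V)-\delta_1H+\nu\nabla^2u-\epsilon u+G_u,\\
\dot v&=-(A_1Q)(A_{12}U)-\delta_2H+\nu\nabla^2v-\epsilon v+G_v.
\end{aligned}
\end{equation}
Here $D=3N^2$ and $\X=\{h>0\}$. The Coriolis parameter $f$ and the forcing $G$ are arbitrary time independent grid functions. In~\cite{ara}, $f$ is linear in latitude, $G_h$ is the Ekman pumping, and $G_u=G_v=0$.

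\begin{theorem}\label{t:main}
Let $N\ge3$ be odd or $N\ge12$ be even. Let $f,\nu,\epsilon,G$ be arbitrary, and let $y$ be the height in any one cell. Then $W\not\equiv0$.

Consequently, for all but countably many delays $\tau$, the $3N^2$ delayed readings of this gauge locally determine almost every state in $\X_\tau$, and the scheme \eqref{scheme} synchronizes as in Proposition~\ref{p:sync}.
\end{theorem}

The second part follows from the first by Section 2. The proof of the first occupies Sections 3.2--3.4.

\subsection{Waves on a Uniform Current}

Substitute $h=\lambda^2\tilde h$, $\bu=\lambda\tilde\bu$, $t=\tilde t/\lambda$. The equations keep their form, with $f,\nu,\epsilon$ divided by $\lambda$, with $G_u,G_v$ divided by $\lambda^2$, and with $G_h$ divided by $\lambda^3$. The determinant $W$ is polynomial in these parameters. So for some integer $k_0$,
\begin{equation}\label{scale}
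W(\lambda^2h,\lambda\bu)=\lambda^{k_0}\bigl(W_0(h,\bu)+O(1/\lambda)\bigr),
\end{equation}
where $W_0$ is the determinant for $f=\nu=\epsilon=G=0$. It suffices to prove $W_0\not\equiv0$, and we set these parameters to zero until the end of Section 3.4. The reduced system is invariant under translations and under exchange of the axes. We put the gauge at $r=0$.

The uniform current $x_*=(h,u,v)=(1,a,b)$ is an equilibrium. Small perturbations $(\eta,\bu)$ of it obey
\[
\Dd\eta+\dv\bu=0,\qquad \Dd\bu+\nabla\eta=0,\qquad
\Dd=\partial_t+a\,\delta_1A_1+b\,\delta_2A_2 .
\]
For example, the linearized $u$ equation is $\dot u=bA_2\zeta-\delta_1(\eta+aA_1u+bA_2v)$, in which the terms in $v$ cancel.

Let $\sigma(\theta)=2\sin(\theta/2)$ and $c(\theta)=\cos(\theta/2)$. On $e^{ip\cdot r}$, the operators $\delta_j$ and $A_j$ act as $i\sigma(p_j)$ and $c(p_j)$. Wavevectors lie in $(2\pi/N)\mathbb Z^2$ and are counted modulo $2\pi$. Put $\bs(p)=(\sigma(p_1),\sigma(p_2))$ and $\kappa_p=|\bs(p)|$. Each $p\ne0$ carries three modes:
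\[
\begin{array}{lll}
\text{two gravity waves:}&(\eta,\bu)=(1,\ \bs(p)/\Omega)\,e^{ip\cdot r},&\Omega=\pm\kappa_p,\\[2pt]
\text{one vortical mode:}&(\eta,u,v)=(0,\ \sigma(p_2),\ -\sigma(p_1))\,e^{ip\cdot r},&\Omega=0.
\end{array}
\]
A change of representative for $p$ at most changes the sign of a mode. The \emph{label} of a mode is $(\sin p_1,\sin p_2,\Omega)$, and its time dependence is $e^{-i\omega t}$ with
\[
\omega=a\sin p_1+b\sin p_2+\Omega .
\]
The three uniform modes have label zero and complete the basis.

We take $(a,b)$ off finitely many lines, so that distinct vectors among the labels and their pairwise sums give distinct frequencies. Below we also require finitely many rational functions of $(a,b)$ to be nonzero. These requirements can be met simultaneously once each function is shown not to vanish identically.

Suppose two different gravity waves share a label. Their wavevectors have the same sines and the same value of $\cos p_1+\cos p_2$. This forces $N$ to be even and the wavevectors to be $p$ and $(\pi,\pi)-p$, with $\kappa_p=2$ and $\cos p_1\ne0$. Call such waves \emph{twins}. Then:
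\begin{itemize}
\item $\E$ is spanned by $1$ and the exponentials at the gravity wave frequencies;
\item $\Nn$ is spanned by the vortical modes, the two uniform currents, and the differences of twins.
\end{itemize}

\subsection{Scattering of One Wave by Another}

Denote the two linear solutions in \eqref{second} by one and two primes. Expanding \eqref{swe} turns \eqref{second} into
\[
\Dd\eta+\dv\bu=-\dv J,\qquad \Dd\bu+\nabla\eta=R-\nabla K,
\]
where
\begin{align*}
K&=A_1(u'u'')+A_2(v'v''),\\
J&=\bigl((A_1\eta'')u',\ (A_2\eta'')v'\bigr)+\text{sym},\\
R_1&=(A_2\zeta')\,A_{12}(v''+bA_2\eta'')-bA_2(\zeta'A_{12}\eta'')+\text{sym},\\
R_2&=-(A_1\zeta')\,A_{12}(u''+aA_1\eta'')+aA_1(\zeta'A_{12}\eta'')+\text{sym}.
\end{align*}
Here ``sym'' repeats the preceding terms with the two solutions exchanged. Eliminating $\bu$ gives
\[
(\Dd^2-\nabla^2)\eta=-\Dd\dv J-\dv R+\nabla^2K .
\]

Let the two solutions be modes with wavevectors $p$ and $q$, and let $\omega$ be the sum of their frequencies. Put $n=p+q$ and $\varpi=\omega-a\sin n_1-b\sin n_2$. Modulo $\E$, the gauge records $Me^{-i\omega t}$, with
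\begin{equation}\label{M}
M=\frac{\varpi\,\bs(n)\cdot J+i\,\bs(n)\cdot R+\kappa_n^2K}{\varpi^2-\kappa_n^2},
\end{equation}
where $J,R,K$ now denote amplitudes. This is a rational function of $(a,b)$. There are three special cases.
\begin{itemize}
\item If $n=0$, the response is zero by conservation of mass.
\item If $\varpi^2=\kappa_n^2\ne0$, the response is a multiple of $te^{-i\omega t}$. It is nonzero exactly when the numerator of \eqref{M} is nonzero.
\item A uniform current $(a',b')$ only shifts frequencies. Paired with a gravity wave $q$ it gives $-i(a'\sin q_1+b'\sin q_2)\,te^{-i\omega t}$. Paired with a vortical mode it gives zero.
\end{itemize}

We need four instances of \eqref{M}. Abbreviate $\sigma_j=\sigma(p_j)$, $c_j=c(p_j)$, $\sigma_\theta=\sigma(\theta)$ and $c_\theta=c(\theta)$. The simplifications use only $\sigma(\alpha\pm\beta)=\sigma(\alpha)c(\beta)\pm c(\alpha)\sigma(\beta)$. A vortical mode $p$ has vorticity amplitude $-i\kappa_p^2$.

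\medskip\noindent
{\bf A gravity wave with $\kappa_p=2$, and the gravity wave $q=(0,\pi)$ with the same $\Omega$.}
Take $a=b=0$ and set $\mu=\sigma_1^2/4=c_2^2$. Then $\varpi=2\Omega$, $\bs(n)=(\sigma_1,2c_2)$ and $\kappa_n^2=8\mu$. Also $J=\bs(n)/\Omega$, $R=0$ and $K=\mu-1$. Hence
\begin{equation}\label{MA}
M=\frac{\mu(1+\mu)}{2-\mu}.
\end{equation}

\noindent
{\bf A vortical mode $p$ and a gravity wave $q=(\theta,\pi)$.}
Here $(a,b)$ is arbitrary and $\Omega^2=4+\sigma_\theta^2$. The operator $A_2$ annihilates the gravity wave, so $R=0$ and $J=(c_\theta\sigma_2,0)$. Also $K=\sigma_2[c(n_1)\sigma_\theta+\sigma_1]/\Omega=\sigma_2\sigma(n_1)c_\theta/\Omega$. Hence
\begin{equation}\label{MB}
M=\sigma_2\,c_\theta\,\sigma(p_1+\theta)\,\frac{\varpi+\kappa_n^2/\Omega}{\varpi^2-\kappa_n^2},
\qquad \kappa_n^2=\sigma(p_1+\theta)^2+4c_2^2 .
\end{equation}
When $a=0$ we have $\varpi=\Omega+2b\sin p_2$.

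\medskip\noindent
{\bf A vortical mode $p$ and the shear $\bu''=(1,0)e^{i\theta r_2}$.}
The shear is a multiple of the vortical mode $(0,\theta)$. At $a=b=0$ we have $\varpi=0$, $K=c_1\sigma_2$, and
\[
R=ic_1\bigl(\sigma_\theta c_\theta\sigma_1c_2,\ \ \kappa_p^2c_\theta+\sigma_\theta\sigma_2c_2\bigr).
\]
Thus $i\bs(n)\cdot R=-c_1\sigma_1^2c_\theta[\sigma_\theta c_2+\sigma(n_2)]-c_1\sigma_2\sigma(n_2)^2$. Adding $\kappa_n^2K$ and dividing by $-\kappa_n^2$ gives
\begin{equation}\label{MC}
M=\frac{c_1\sigma_1^2\,\sigma_\theta\,[c_\theta c_2+c(p_2+\theta)]}{\sigma_1^2+\sigma(p_2+\theta)^2}.
\end{equation}

\noindent
{\bf A vortical mode $(0,p_2)$ and the gravity wave $q=(\theta,0)$ with $\Omega=\sigma_\theta$.}
At $a=b=0$ we have $\varpi=\sigma_\theta$, $J=(c_\theta\sigma_2,0)$, $R=(0,ic_\theta\sigma_2^2)$ and $K=c_\theta\sigma_2$. Hence
\begin{equation}\label{MD}
M=-2\sigma_\theta^2c_\theta/\sigma_2 .
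\end{equation}

\subsection{Detecting Every Mode}

We apply Lemma~\ref{l:probe} with $z$ a sum of modes, which we call \emph{probes}. Suppose $\xi\in\Nn$ and $\Gamma(z,\xi)\in\E$. Each mode in $\xi$ pairs with each probe to give a response at the sum of their labels. If a sum is neither zero nor a gravity label, its total coefficient must vanish. So must the coefficient of every term $te^{-i\omega t}$. We show that these conditions force $\xi=0$. Write $\theta_1=2\pi/N$.

\subsubsection*{Even grids}

For even $N\ge12$ the probes are:
\begin{enumerate}
\item[(i)] both gravity waves at $(\theta,\pi)$, for each of the $N/2$ grid values $\theta\in[0,\pi)$;
\item[(ii)] one gravity wave at $(0,\theta_1)$;
\item[(iii)] the four shears with $\theta=\pm\theta_1,\pm2\theta_1$;
\item[(iv)] the vortical modes at $(\theta_1,\pi)$ and $(\pi,3\theta_1)$.
\end{enumerate}
The gravity probes have pairwise distinct values of $\Omega$, and $|\Omega|=2$ only at $(0,\pi)$. The six probes in (iii) and (iv) have pairwise distinct values of $\sin q_2$, because $3\theta_1\le\pi/2$.

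\medskip\noindent
{\bf Step 1: differences of twins.}
Every label has $|\Omega|\le2\sqrt2$, so $(\sin p_1,\sin p_2,\pm4)$ is not a gravity label. As a sum it arises only from the twins with label $(\sin p_1,\sin p_2,\pm2)$ and one probe at $(0,\pi)$. In \eqref{MA} the twins have parameters $\mu$ and $1-\mu$, which differ since $\cos p_1\ne0$. The right side of \eqref{MA} is strictly increasing on $[0,1]$. So their difference gives a nonzero response, and its coefficient in $\xi$ vanishes.

All modes remaining in $\xi$ have $\Omega=0$. Those with a given label have wavevectors in a set $\{p_1,\pi-p_1\}\times\{p_2,\pi-p_2\}$, which we call a \emph{class}.

\medskip\noindent
{\bf Step 2: classes with $\sin p_2\ne0$.}
Fix such a class. With a probe from (i) it gives the sum $(\sin p_1+\sin\theta,\sin p_2,\Omega)$. No other class and probe give this sum, since $\Omega$ identifies the probe. If the sum is the label of a gravity wave with wavevector $k$, then
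\[
\sin k_1=\sin p_1+\sin\theta,\qquad \sin k_2=\sin p_2,\qquad \cos k_1+\cos k_2=\cos\theta-1 .
\]
It follows that
\[
e^{i\theta}-e^{ik_1}=1\pm\cos p_2-i\sin p_1 .
\]
The right side is nonzero. For each sign, $e^{i\theta}$ therefore lies on two distinct unit circles, which leaves at most two values. So at most four values of $\theta$ are excluded. As $N/2\ge6$, two values $\theta',\theta''$ remain, each with both signs of $\Omega$.

We obtain four linear equations for the coefficients of the class, with matrix \eqref{MB}. We show that this matrix has full column rank for $a=0$ and large $b$. Remove the nonzero column factors $\sigma_2$ and row factors $c_\theta$, and put $Z=2b\sin p_2$. The entries become $\sigma(p_1+\theta)\,g(\kappa_n^2)$, where $\varpi=Z+\Omega$ and
\[
g(s)=\frac{\varpi+s/\Omega}{\varpi^2-s},\qquad
g(s)-g(s')=\frac{(s-s')(\varpi+\varpi^2/\Omega)}{(\varpi^2-s)(\varpi^2-s')} .
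\]
As $|Z|\to\infty$, we have $Zg(s)\to1$ and $Z^2[g(s)-g(s')]\to(s-s')/\Omega$.

If $p_2$ and $\pi-p_2$ are distinct, the corresponding values of $\kappa_n^2$ differ by $4\cos p_2\ne0$ in every row. Subtract these columns and rescale. In the limit, each value of $p_1$ in the class contributes the columns
\[
\sigma(p_1+\theta)\qquad\text{and}\qquad \sigma(p_1+\theta)/\Omega .
\]
The second is absent if $\cos p_2=0$. The first is even in $\Omega$ and the second is odd. It remains to check that the vectors $(\sigma(p_1+\theta'),\sigma(p_1+\theta''))$ are independent as $p_1$ takes its one or two values. Each is nonzero, and for two values $p_1,p_1^*$ their determinant is $\pm\sigma(p_1-p_1^*)\sigma(\theta'-\theta'')\ne0$.

Thus some maximal minor is a nonzero rational function of $(a,b)$, and the class is absent from $\xi$.

\medskip\noindent
{\bf Step 3: classes with $\sin p_2=0$ and $\sin p_1\ne0$.}
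Every label remaining in $\xi$ has the form $(\ast,0,0)$. The sum $(\sin p_1,\sin\theta,0)$, with $\theta$ from (iii), therefore comes from one class and one probe. It is nonzero and is not a gravity label. After division by $c_1\sigma_1^2\ne0$, formula \eqref{MC} reads
\[
\frac{2\sin\theta}{\sigma_1^2+2-2\cos\theta}\quad(p_2=0),\qquad\qquad
-\frac{1-\cos\theta}{\sigma_1^2+2+2\cos\theta}\quad(p_2=\pi).
\]
The first is odd in $\theta$ and the second is even, so the equations for $\pm\theta$ separate the two values of $p_2$. For each value, the rows $\theta_1,2\theta_1$ form a Cauchy matrix up to nonzero row factors. It has full column rank, because $\cos\theta_1\ne\cos2\theta_1$ and distinct values of $p_1$ in a class have distinct $\sigma_1^2$. These classes are absent too.

\medskip\noindent
{\bf Step 4: label zero.}
There remain a uniform current $(a',b')$ and the vortical modes at $(\pi,\pi)$, $(0,\pi)$ and $(\pi,0)$. Such a vortical mode gives a term $te^{-i\omega t}$ only when it scatters a gravity probe into its twin.

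The gravity probes at $(\theta_1,\pi)$ and $(0,\theta_1)$ have no twins. Their terms $te^{-i\omega t}$ give $a'\sin\theta_1=0$ and $b'\sin\theta_1=0$, so the current vanishes.

The probe at $(0,\pi)$ with $\Omega=2$ has its twin at $(\pi,0)$, which is reached only by $p=(\pi,\pi)$. The numerator in \eqref{MB} is then $2\cdot1\cdot2\cdot4\ne0$. This removes the mode $(\pi,\pi)$.

Finally consider the responses at the labels of the two probes (iv). The mode $(0,\pi)$ is twice the shear with $\theta=\pi$. By \eqref{MC}, with the probe $q$ in the role of $p$, its response at $a=b=0$ is a nonzero multiple of $c(q_1)\sigma(q_1)^2\sigma(q_2)$. This is nonzero at $q=(\theta_1,\pi)$ and zero at $q=(\pi,3\theta_1)$. By exchange of the axes, the reverse holds for the mode $(\pi,0)$. The resulting $2\times2$ matrix is invertible, and $\xi=0$.

\subsubsection*{Odd grids}

For odd $N$ the sine is injective on the grid wavenumbers. There are no twins, and each vortical mode has its own nonzero label. We use three probes: the shear with $\theta=\theta_1$, the gravity wave at $(\theta_1,0)$ with $\Omega>0$, and the gravity wave at $(0,\theta_1)$ with $\Omega<0$. The third entry of a sum identifies the probe, so the vortical modes can be treated one at a time.

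If $p_1\ne0$, use the shear. The sum is nonzero and is not a gravity label. Write $p_2=2\pi j/N$ with $|j|\le(N-1)/2$. Then \eqref{MC} vanishes only if $\tan(\pi/N)\tan(\pi j/N)=2$. For $j\le(N-3)/2$ this product is less than $1$. For $j=(N-1)/2$ it equals $\tan(\pi/N)/\tan(\pi/2N)>2$. So the response is nonzero.

If $p_1=0$, use the probe at $(\theta_1,0)$. The only wavevector with the required sines is $(\theta_1,p_2)$, and it has $\kappa>\sigma(\theta_1)$. So the sum is not a gravity label, and \eqref{MD} is nonzero.

Only a uniform current remains, and the terms $te^{-i\omega t}$ of the two gravity probes remove it. Lemma~\ref{l:probe} now gives $W_0\not\equiv0$ for both parities, which proves Theorem~\ref{t:main}.\hfill$\square$

\subsection{Choosing among the Candidate States}

By Proposition~\ref{p:delay}, the record of one gauge leaves finitely many candidates for almost every state. For some parameters there is more than one. If $f$ is constant and $G=0$, a quarter turn about the gauge maps solutions to solutions and preserves the record.

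One more measurement resolves the ambiguity. Extend each of $h,u,v$ to a real trigonometric polynomial by a fixed linear interpolation rule, and let $I_r(x)\in\R^3$ be their values at a point $r$.

\begin{proposition}\label{p:global}
In the setting of Theorem~\ref{t:main}, let $\tau$ be admissible. For almost every $x\in\X_\tau$ and almost every $r$, the $D+3$ numbers $(S(x),I_r(x))$ determine $x$ among all states in $\X_\tau$.
\end{proposition}

\begin{proof}
The fiber $S^{-1}(S(x))$ is discrete, hence countable. For each $x'\ne x$ in it, some component of $I_r(x'-x)$ is a nonzero trigonometric polynomial in $r$, and its zero set is null. Take $r$ outside the union of these sets.
\end{proof}

The least squares misfit to these numbers thus vanishes only at $x$. On any compact subset of $\X_\tau$ containing $x$, every minimizing sequence converges to $x$. It eventually supplies the first guess that Proposition~\ref{p:sync} requires.

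\subsection{The Precision Required}

We return to the full equations \eqref{swe}. Let $\mathbf y$ collect the heights at any $L\ge1$ gauges. The weakest response of the record to a unit change of state is
\[
s(x)=\min_{|\xi|=1}\ \max_{0\le t\le T}|\psi_\xi(t)|,\qquad \psi_\xi(t)=\mathbf y\bigl(\varphi_t'(x)\xi\bigr).
\]
To first order, errors in the record are amplified by $1/s(x)$ in the worst case, so $\log(1/s(x))$ measures the digits lost. Let $\mathcal B$ be the box in which $|h-1|\le\frac12$ and $|u|,|v|\le1$ at every grid point.

\begin{theorem}\label{t:cost}
Let $N$ be as in Theorem~\ref{t:main}. There are $T,C>0$, depending only on a bound for $|f|,|\nu|,|\epsilon|,|G|$, such that
\[
s(x)\le C\,4^{-D/L}\qquad\text{for every }x\in\mathcal B .
\]
For each $0<\rho<1$, outside a subset of $\mathcal B$ of relative volume at most $\rho$,
\[
s(x)\ge\exp\bigl(-CD^3\log(D/\rho)\bigr).
\]
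\end{theorem}

The first bound is a counterpart of known estimates for linear networks~\cite{pzb}. The second rests on Theorem~\ref{t:main}.

\begin{proof}
The constant $C$ may change from line to line. Consider the complex neighborhood of $\mathcal B$ of radius $\frac14$ in the maximum norm. There $|m|\ge\frac14$, so the entries of $F$ and $F'$ are bounded independently of $N$. Each row and column of $F'$ has a bounded number of nonzero entries, so its Euclidean operator norm is bounded too. By Picard iteration and Gronwall's inequality, there is $T$ independent of $N$ such that $\psi_\xi$ is holomorphic and $|\psi_\xi|\le C$ on $|t|\le4T$, for all $x\in\mathcal B$ and $|\xi|=1$.

\emph{First bound.} Let $k=\lceil D/L\rceil-1$. Since $Lk<D$, some real unit vector $\xi$ makes the first $k$ Taylor coefficients of $\psi_\xi$ vanish. The Schwarz lemma gives $|\psi_\xi|\le C4^{-k}$ on $[0,T]$.

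\emph{Second bound.} We may take $L=1$. The time derivative of each coordinate of $x$, and of each of the $N^2$ quantities $1/m$, is a polynomial of degree at most $4$ in these quantities. So $\partial y^{(k)}/\partial x_j$ has degree at most $3k+2$ in them, and $W$ has degree at most $2D^2$. Therefore
\[
P=W\prod_{\text{vertices}}m^{2D^2}
\]
is a polynomial in $x$ of degree at most $d=D^3$.

Give $h$ weight two and $\bu$ weight one. By \eqref{scale}, the part of $P$ of highest weight is $W_0\prod m^{2D^2}$, which we have shown to be nonzero. It contains no physical parameters. Since the scheme uses only differences and halves, its coefficients are dyadic rationals with denominators at most $2^{CD^3}$. Hence $P$ has a coefficient of modulus at least $e^{-CD^3}$.

Expand $P$ in products of Chebyshev polynomials on $\mathcal B$. There are at most $(d+1)^D$ terms. Each has a coefficient of modulus at most $2^D\sup_{\mathcal B}|P|$, and each product has monomial coefficients of modulus at most $C^d$. It follows that $\sup_{\mathcal B}|P|\ge e^{-CD^3}$.

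The Remez inequality of Brudnyi and Ganzburg~\cite{bg} states that, for a real polynomial of degree at most $d$, a convex body $\mathcal B\subset\R^D$, and a subset $E$ of positive measure,
\[
\sup_{\mathcal B}|P|\le\bigl(4D\operatorname{vol}\mathcal B/\operatorname{vol}E\bigr)^d\sup_E|P| .
\]
Put $\ell=D^3\log(D/\rho)$. Outside a set of relative volume $\rho$ we obtain $|P|\ge e^{-C\ell}$. Since $m\le\frac32$ on $\mathcal B$, also $|W|\ge e^{-C\ell}$ there.

By Cauchy's estimates, the matrix defining $W$ has norm at most $e^{CD\log D}$. Its least singular value is therefore at least $e^{-C\ell}$. For every unit $\xi$, some $|\psi_\xi^{(k)}(0)|$ with $k<D$ is then at least $e^{-C\ell}$, and Cauchy's estimates give $\max_{|t|=2T}|\psi_\xi|\ge e^{-C\ell}$. The two constants theorem~\cite{ran}, applied in the disc $|t|<4T$ slit along $[0,T]$, gives an absolute $\gamma\in(0,1)$ with
\[
\max_{|t|=2T}|\psi_\xi|\le C\Bigl(\max_{0\le t\le T}|\psi_\xi|\Bigr)^{\gamma}.
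\]
The second bound follows.
\end{proof}

\section{Summary and Discussion}

For the shallow water model of~\cite{ara}, time delays reduce the number of observed variables to one, at every resolution $N\ge11$ and for all physical parameters. On the $16\times16$ grid, 768 readings of one gauge locally determine all 768 variables of almost every state. The experiment in~\cite{ara} with 256 gauges and delay dimension eight used 2048 readings per update. Both the number of gauges and the number of readings in our result are minimal.

The statements concern an exact model in continuous time, and almost every initial state in the sense of volume. They do not cover every individual orbit. The scheme \eqref{scheme} converges locally, and its basin may be very small. Proposition~\ref{p:global} shows that a global search can reach this basin, but it does not give an efficient search. We have not determined whether the extra three numbers can be dropped on a $\beta$ plane.

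We also do not claim that one gauge is adequate with realistic noise. Theorem~\ref{t:cost} shows that, over a short window, keeping the error amplification below $10^k$ requires $L$ to be at least of order $D/k$. A practical threshold for $L$ thus reflects the precision of the data, the number of delays and the quality of the first guess. The dynamics alone impose no threshold above one. Closing the gap between the two bounds of Theorem~\ref{t:cost}, and finding how much a long window improves them, remain open.

\end{document}
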